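# Shared nilpotent orbits, the Casimir element, and projections of roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be the graded Poisson algebra of regular functions on a covering of a nilpotent orbit in a complex semisimple Lie algebra $\mathfrak g$. Brylinski and Kostant showed that $R[2]$ is the largest semisimple Lie subalgebra of $R$ containing $\mathfrak g$, and they listed the resulting pairs of simple Lie algebras. We give short proofs of both results. The first follows by bracketing the Casimir element with two highest weight vectors. The second follows by restricting the roots of $R[2]$ to a Cartan subalgebra of $\mathfrak g$. It includes the pair $\mathfrak{spin}(7)\subset\mathfrak{so}(9)$, which is known to be missing from the original list.

&nbsp;

A homogeneous symplectic variety can have more symmetry than the group used to construct it. For nilpotent orbits the basic example, due to Levasseur, Smith, and Vogan (see [5]), is the eight-dimensional orbit of $G_2$, which is an open subset of the minimal orbit of $\mathfrak{so}(7)$. Brylinski and Kostant [1, 2] built a general theory around this example. They showed that the extra symmetry can be read off from the graded ring of functions, and they tabulated the pairs of simple Lie algebras that "share" an orbit.

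Both halves of the theory have since been revisited. The structure theorem was originally derived from a transitivity theorem for coadjoint orbits of semidirect sums. Namikawa [6] proved its semisimplicity assertion for a class of conical symplectic varieties, using Kaledin's results on symplectic singularities. Fu, Juteau, Levy, and Sommers [3] gave new constructions of the shared orbits and discovered that the table omits one pair. Panyushev [7] also found this pair and gave a new classification, which covers nonsimple subalgebras as well. His paper draws on classifications by Dynkin, Kimelfeld, and Onishchik and on the theory of sheets.

In this note we prove the structure theorem and the corrected classification from textbook Lie theory. The structure theorem rests on one computation, which shows that Poisson commuting irreducible submodules have orthogonal highest weights. The transitivity theorem is a corollary of the same computation. The classification rests on the fact that a projective variety of positive dimension meets every hyperplane. This reduces the problem to the Euclidean geometry of two root systems. No classification of subalgebras, group actions, or nilpotent orbits is used.

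The statements are not new, and several ingredients are borrowed. The grading and the variety $X$ below come from [1, 2]. The passage to the minimal orbit is Vogan's idea (see [1]), and the condition in Lemma 2 is Panyushev's property $(\mathcal P_1)$ [7]. The value of the Casimir tensor on two highest weight vectors is classical, and underlies Kostant's quadratic equations for a highest weight orbit. What we contribute is its use in Lemma 1, together with Lemma 3 and the classification drawn from it. Our account of [2] relies on the announcement [1] and on the discussions in [3, 6, 7].

## 1. The maximal Lie algebra and the shared pairs

Let $G$ be a simply connected complex semisimple group with Lie algebra $\mathfrak g$. Let $O$ be the orbit of a nilpotent element $e$ that lies in no proper ideal of $\mathfrak g$. Let $\nu:M\to O$ be a $G$-covering, so that $M=G/H$ with $H$ of finite index in the stabilizer $G^e$.

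The ring $R=R(M)$ of regular functions is a domain with $R^{\mathfrak g}=\mathbb C$. It carries the Poisson bracket $\{\ ,\ \}$ of the symplectic form pulled back from $O$. Identifying $\mathfrak g$ with $\mathfrak g^*$ and pulling back linear functions, we regard $\mathfrak g$ as a Lie subalgebra of $R$. Then $x\in\mathfrak g$ acts on $R$ by $\{x,\cdot\}$.

We recall the grading. Let $(h,e,f)$ be an $\mathfrak{sl}(2)$-triple. The one-parameter group $t^h$ normalizes $G^e$ and acts trivially on its component group, so it normalizes $H$. The action $gH\mapsto gt^hH$ of $\mathbb C^*$ commutes with $G$, covers multiplication by $t^2$ on $O$, and multiplies the symplectic form by $t^2$. Its weight spaces $R[k]$ therefore satisfy
$$\mathfrak g\subset R[2],\qquad \{R[k],R[l]\}\subset R[k+l-2].$$

Let $\bar\nu:X\to\overline O$ be the normalization of $\overline O$ in the function field of $M$. It is finite, and $\bar\nu^{-1}(O)=M$. There are finitely many nilpotent orbits, all of even dimension, so $X\setminus M$ has codimension at least two. Hence $R=\mathbb C[X]$, and $R$ is a finite graded $S(\mathfrak g)$-module. Thus each $R[k]$ is finite-dimensional and $R[k]=0$ for $k\ll0$. Since $R$ is a domain, it follows that $R[k]=0$ for $k<0$ and $R[0]=\mathbb C$.

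Theorems 1–4 are numbered as in [1].

**Theorem 1.**

(i) *The Lie algebra $\mathfrak g'=R[2]$ is semisimple, and it is simple whenever $\mathfrak g$ is.*

(ii) *The algebra $R$ has no other grading that places $\mathfrak g$ in degree $2$.*

(iii) *Every finite-dimensional Lie subalgebra $\mathfrak s$ of $R$ containing $\mathfrak g$ lies in the Lie algebra $R[2]+R[1]+R[0]$. If $\mathfrak s$ is semisimple, it lies in $R[2]$.*

**Table 1**

| | $\mathfrak g$ | $\mathfrak g'$ | $V$ |
|---|---|---|---|
| (1) | $G_2$ | $\mathfrak{so}(7)$ | $\mathbb C^7$ |
| (2) | $\mathfrak{so}(2n+1)$, $n\ge2$ | $\mathfrak{so}(2n+2)$ | $\mathbb C^{2n+1}$ |
| (3) | $\mathfrak{sp}(2n)$, $n\ge2$ | $\mathfrak{sl}(2n)$ | $(\wedge^2\mathbb C^{2n})/\mathbb C$ |
| (4) | $F_4$ | $E_6$ | $\mathbb C^{26}$ |
| (5) | $\mathfrak{sl}(3)$ | $G_2$ | $\mathbb C^3\oplus\wedge^2\mathbb C^3$ |
| (6) | $\mathfrak{so}(2n)$, $n\ge3$ | $\mathfrak{so}(2n+1)$ | $\mathbb C^{2n}$ |
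| (7) | $\mathfrak{so}(9)$ | $F_4$ | $\mathbb C^{16}$ |
| (8) | $\mathfrak{so}(8)$ | $F_4$ | $\mathbb C^8\oplus\mathbb C^8_+\oplus\mathbb C^8_-$ |
| (9) | $G_2$ | $\mathfrak{so}(8)$ | $\mathbb C^7\oplus\mathbb C^7$ |
| (10) | $\mathfrak{so}(7)$ | $\mathfrak{so}(9)$ | $\mathbb C^7\oplus\mathbb C^8$ |

The embeddings are specified in §2. Call an inclusion $\mathfrak g\subsetneq\mathfrak g'$ of simple Lie algebras a *shared pair* if it is isomorphic to $\mathfrak g\subset R(M)[2]$ for some $M$.

**Theorem 2.** *Up to isomorphism, the shared pairs are exactly the inclusions in Table 1. In each case $\mathfrak g'=\mathfrak g\oplus V$ as a $\mathfrak g$-module.*

The table in [1] has only lines (1)–(9), so the theorem as printed there needs correction. Line (10) is the pair found in [3] and [7].

**Theorem 3.** *The bracket $R[1]\times R[1]\to\mathbb C$ is nondegenerate. For simple $\mathfrak g$, one has $R[1]\neq0$ exactly when $\mathfrak g=\mathfrak{sp}(2n)$ and $M$ is the double cover $\mathbb C^{2n}\setminus\{0\}$ of the minimal orbit. Then $R=S(R[1])$.*

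Let $G'$ be the simply connected group of $\mathfrak g'$. The inclusion $\mathfrak g'\subset R$ defines a map $\phi:X\to(\mathfrak g')^*\simeq\mathfrak g'$.

**Theorem 4.** *The group $G'$ acts on $X$ with an open orbit $M'\supset M$. The map $\phi$ makes $M'$ a $G'$-covering of a nilpotent orbit $O'\subset\mathfrak g'$, in which $\phi(M)$ is open and dense. It is the only $G'$-covering of $O'$ that contains $M$ and extends $\phi|_M$. Moreover $R(M')=R(M)$ and $\pi_1(M')\simeq\pi_1(M)$.*

## 2. The embeddings in the table

We first fix notation for an arbitrary inclusion $\mathfrak g\subset\mathfrak g'$ of simple Lie algebras. Normalize the invariant form of $\mathfrak g'$ so that long roots have square length $2$, and restrict it to $\mathfrak g$. If there is only one root length, all roots count as long. In every case the long roots span the same space as all the roots. Put $V=\mathfrak g^\perp$, and let $p:\mathfrak g'\to\mathfrak g$ be the projection along $V$.

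Choose Cartan subalgebras $\mathfrak t\subset\mathfrak t'$ and identify them with their duals. The root systems $\Phi,\Phi'$ then span Euclidean spaces $E\subset E'$, and restriction of weights is the orthogonal projection $\pi:E'\to E$. For $\beta\in\Phi$ put
$$F_\beta=\{\alpha\in\Phi':\pi\alpha=\beta\}.$$

Choose root vectors $x_\beta\in\mathfrak g$ and $e_\alpha\in\mathfrak g'$ with $(x_\beta,x_{-\beta})=(e_\alpha,e_{-\alpha})=1$. We can write $x_\beta=\sum_{\alpha\in F_\beta}a_\alpha e_\alpha$, and in particular $F_\beta\ne\emptyset$. The $\mathfrak t'$-component of the relation $[x_\beta,x_{-\beta}]=\beta$ is
$$\beta=\sum_{\alpha\in F_\beta}a_\alpha a_{-\alpha}\,\alpha. \tag{A}$$

The table consists of three families. As we describe them, we check that each has the following property.

> $(*)$ No root of $\Phi'$ is killed by $\pi$. For each long $\alpha\in\Phi'$, the vector $\beta=\pi\alpha$ lies in $\Phi$ and is not in the span of $F_\beta\setminus\{\alpha\}$.

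*Equal rank: lines (5)–(8).* Here $E=E'$ and $\Phi$ contains all long roots of $\Phi'$. In line (7) it also contains the short roots of a subsystem $B_4$. The weights of $V$ are the remaining short roots, and $(*)$ is immediate.

*Foldings: lines (2), (3), (4), (9).* Here $\mathfrak g$ is the fixed algebra of a diagram automorphism $\sigma$ of order $r$, with $r=3$ in line (9) and $r=2$ otherwise. We use the standard description of these algebras [4, §§7.9, 8.3].

The algebra $\mathfrak g$ is generated by the sums of the Chevalley generators of $\mathfrak g'$ over $\sigma$-orbits. The module $V$ is the sum of $r-1$ copies of the irreducible module whose highest weight is the highest short root. The map $\pi$ is averaging over $\sigma$, and $\pi(\Phi')=\Phi$. Each $F_\beta$ is one $\sigma$-orbit of mutually orthogonal roots. Since $\beta$ is the average of this orbit, $(*)$ holds.

*Lines (1) and (10).* Here $\mathfrak g'=\mathfrak{so}(2m+1)$, with roots $\pm\varepsilon_i\pm\varepsilon_j$ and $\pm\varepsilon_i$. For $m=3$ the subalgebra is $G_2$ acting on $\mathbb C^7$. For $m=4$ it is $\mathfrak{so}(7)$ acting on the sum of its spin module $\mathbb C^8$ and a trivial module. The column $V$ comes from $\mathfrak g'=\wedge^2\mathbb C^{2m+1}$.

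In both cases the long roots of $\mathfrak g$ give a subalgebra $\mathfrak{sl}(m)$ acting as $\mathbb C^m\oplus(\mathbb C^m)^*\oplus\mathbb C$. So
$$E=(\varepsilon_1+\dots+\varepsilon_m)^\perp,\qquad \Phi=\{\varepsilon_i-\varepsilon_j,\ \pm\pi(\varepsilon_i+\varepsilon_j): i\ne j\}. \tag{B}$$
The line $E^\perp$ contains no root, and each $\varepsilon_i-\varepsilon_j$ is alone in its fiber. The only other root in the fiber of $\varepsilon_1+\varepsilon_2$ is $-\varepsilon_3$ if $m=3$, and $-\varepsilon_3-\varepsilon_4$ if $m=4$. That root is not in $E$, so $(*)$ follows by symmetry.

## 3. The proofs

There are two main steps. Lemma 1 gives the structure theorem, and Lemma 3 gives the classification.

### The Casimir element

**Lemma 1.** *Let $A$ be a complex Poisson algebra that is a domain, and let $\mathfrak g\to A$ be a Lie homomorphism with $\mathfrak g$ semisimple. Let $(y_i)$ be an orthonormal basis of $\mathfrak g$ for the Killing form, and suppose that $C=\sum y_i^2$ is a scalar in $A$. Let $U,U'\subset A$ be finite-dimensional irreducible $\mathfrak g$-submodules with highest weights $\lambda,\mu$.*

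*If $\{U,U'\}=0$, then $(\lambda,\mu)=0$. In particular, if $\{U,U\}=0$, then $U$ is a trivial module.*

*Proof.* Let $u\in U$ and $v\in U'$ be highest weight vectors. The Leibniz rule gives
$$0=\tfrac12\{u,\{v,C\}\}=\sum_i\{u,y_i\}\{v,y_i\}+\sum_i y_i\{u,\{v,y_i\}\}.$$
The second sum vanishes because $\{v,y_i\}\in U'$.

The first sum can be computed in any pair of dual bases. Use root vectors and an orthonormal basis of a Cartan subalgebra. In each root term a positive root vector is applied to $u$ or to $v$, so that term is zero. The Cartan terms add up to $(\lambda,\mu)uv$. Since $uv\neq0$, we get $(\lambda,\mu)=0$. ∎

The lemma applies to $R$, since $C\in R^{\mathfrak g}=\mathbb C$. There are no trivial submodules in positive degree, so:

> $(\dagger)$ If $k>0$ and $U\subset R[k]$ is a $\mathfrak g$-submodule with $\{U,U\}=0$, then $U=0$.

*Proof of Theorem 1.* (i) By $(\dagger)$, $R[2]$ has no nonzero abelian ideal, so it is semisimple. If it had two distinct simple ideals, they would commute, and Lemma 1 would give two orthogonal nonzero dominant weights of $\mathfrak g$. For simple $\mathfrak g$ this is impossible, because any two fundamental weights have positive inner product.

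(ii) The Euler derivations of two such gradings agree on the subalgebra generated by $\mathfrak g$. The domain $R$ is algebraic over that subalgebra and has characteristic zero, so they agree on $R$.

(iii) Let $k$ be the highest degree occurring in $\mathfrak s$, and let $U\ne0$ be the projection of $\mathfrak s$ to $R[k]$. It is a $\mathfrak g$-submodule. A bracket of two elements of $U$ is the component of degree $2k-2$ of an element of $\mathfrak s$. If $k>2$, then $2k-2>k$, so $\{U,U\}=0$, contrary to $(\dagger)$.

Now let $\mathfrak s$ be semisimple. Malcev's theorem says that a semisimple subalgebra can be moved into a given Levi factor by $\exp\operatorname{ad}u$, with $u$ in the nilradical. Apply it in $R[2]+R[1]+R[0]$. As $R[0]$ is central, we obtain $u\in R[1]$ with $(\exp\operatorname{ad}u)\mathfrak s\subset R[2]$. For $x\in\mathfrak g$, the component of $(\exp\operatorname{ad}u)x$ in degree one is $\{u,x\}$. Hence $u$ is $\mathfrak g$-invariant, so $u=0$. ∎

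*Proof of Theorem 4.* The Lie algebra $\mathfrak g'$ acts on $R$ by derivations that preserve the finite-dimensional spaces $R[k]$. So $G'$ acts on $X$, and $M'=G'M$ is an open orbit. The map $\phi$ is equivariant. It is finite because $R$ is already finite over $S(\mathfrak g)$. Hence $M'$ covers the orbit $O'=\phi(M')$, and the dense $G$-orbit $\phi(M)$ is open in $O'$.

The orbit $O'$ is dense in the closed cone $\phi(X)$. Homogeneous invariant polynomials of positive degree are therefore constant on this cone, hence zero, and so $O'$ is nilpotent.

Any covering with the stated properties is the normalization of $O'$ in the function field of $M$, which gives uniqueness. The last assertions hold because $M'\setminus M$ has codimension at least two in the smooth variety $M'$. ∎

### Passage to the minimal orbit

For simple $\mathfrak g'$, let $O_{\min}$ be the orbit of the long root vectors. Recall that $\mathbb P(O_{\min})$ is the unique closed orbit in $\mathbb P(\mathfrak g')$. Its fixed points under the maximal torus $T'$ with Lie algebra $\mathfrak t'$ are the lines $[e_\alpha]$ with $\alpha$ long.

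**Lemma 2** (cf. [2, 7]). *An inclusion $\mathfrak g\subsetneq\mathfrak g'$ of simple Lie algebras is a shared pair if and only if $V\cap O_{\min}=\emptyset$. In that case $p(O_{\min})$ consists of nilpotent elements.*

*Proof.* Suppose $\mathfrak g'=R[2]$. The nonzero closed $G'$-stable cone $\phi(X)$ contains $O_{\min}$, and $p\circ\phi=\bar\nu$. Hence $p(O_{\min})\subset\overline O$. The fiber $\bar\nu^{-1}(0)$ is finite and $\mathbb C^*$-stable, so it is fixed pointwise and all functions of positive degree vanish on it. Therefore $V\cap\phi(X)=\phi(\bar\nu^{-1}(0))=\{0\}$.

Conversely, suppose $V\cap O_{\min}=\emptyset$. Then the linear map $p$ is finite on the closed cone $Y=O_{\min}\cup\{0\}$. On $O_{\min}$ it is the moment map of $G$, so its rank at a point is the dimension of the $G$-orbit of that point. Hence $G$ has an open orbit $M$ in $O_{\min}$. This covers the orbit $O=p(M)$, which is nilpotent because it is dense in the cone $p(Y)$.

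Any $G$-orbit in $Y$ lying over $O$ has full dimension and so equals $M$. By finiteness of $p$, the complement of $M$ therefore has codimension at least two, and $R(M)=R(O_{\min})$. The brackets agree because $p$ is a moment map, and the gradings agree by Theorem 1(ii). Thus $R(M)[2]$ is the space of sections of $\mathcal O(1)$ on $\mathbb P(O_{\min})$. By the Borel–Weil theorem this space is $\mathfrak g'$. ∎

### Projection of roots

**Lemma 3.** *For a shared pair the following hold.*

(a) *The map $\pi$ sends every long root of $\Phi'$ into $\Phi$.*

(b) *No root of $\Phi'$ is killed by $\pi$. Thus a generic $\xi\in E$ defines positive roots in both $\Phi$ and $\Phi'$.*

(c) *The corresponding highest root $\theta$ of $\Phi'$ lies in $\Phi$, and every long root of $\Phi$ is a long root of $\Phi'$.*

*Proof.* (a) For long $\alpha$, Lemma 2 shows that $p(e_\alpha)$ is a nonzero nilpotent element of $\mathfrak g$ of weight $\pi\alpha$. It cannot lie in $\mathfrak t$, so $\pi\alpha$ is a root.

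(b) Suppose $\gamma\in\Phi'$ and $\pi\gamma=0$. Choose a long root $\alpha$ with $(\alpha,\gamma)\ne0$, and let $W\subset\mathfrak g'$ be the $\mathfrak t$-weight space of weight $\pi\alpha$. The group $SL(2)$ attached to $\gamma$ centralizes $\mathfrak t$, so it preserves $W$. It does not fix $[e_\alpha]$, because $(\alpha,\gamma)\neq0$.

The projective variety $\mathbb P(W)\cap\mathbb P(O_{\min})$ therefore has positive dimension. But $V\cap W$ is a hyperplane in $W$, since $p(W)=\mathbb Cx_{\pi\alpha}$. So $V$ meets $O_{\min}$, contrary to Lemma 2.

(c) The function $(\xi,\cdot)$ factors through $\pi$ and attains its maximum on $\Phi'$ only at $\theta$. So $F_{\pi\theta}=\{\theta\}$. By (A), $\theta$ lies in $E$, and then $\theta\in\Phi$ by (a).

Each root of $\Phi$ is the projection of a root of $\Phi'$. Its square length is thus at most $2$, with equality only if it is itself a long root of $\Phi'$. The root $\theta$ attains this bound, so all long roots of $\Phi$ do. ∎

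*Proof of Theorem 2.* We first show that every shared pair is in the table. There are three cases, matching the three families of §2.

**Case 1: $E=E'$.** By (a), $\Phi$ is a proper irreducible subsystem of $\Phi'$ containing all the long roots. So $\Phi'$ has short roots. The set of those lying in $\Phi$ is stable under $-1$ and under reflections in long roots.

- In types $B_n$ and $G_2$ these operations are transitive on the short roots. Hence $\Phi$ consists of the long roots, and we get lines (6) and (5).
- In type $C_n$, the relation "$i=j$ or $\pm\varepsilon_i\pm\varepsilon_j\in\Phi$" is an equivalence relation. Irreducibility leaves a single class, so $\Phi=\Phi'$, which is excluded.
- In type $F_4$ there are three orbits of short roots, namely the weights of the three eight-dimensional modules of $D_4$. The Weyl group of $F_4$ permutes them as $S_3$, and a reflection in a root of one orbit exchanges the other two. So $\Phi$ contains at most one orbit, and we get lines (7) and (8).

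From now on $E\ne E'$. Some long root of $\Phi'$ lies outside $E$, and it projects to a strictly shorter root of $\Phi$. By (c), the roots of $\Phi$ therefore have two square lengths, $2$ and $2/r$, where $r=2$ or $3$.

**Case 2: $E\neq E'$ and $\Phi'$ is simply laced.** Now $\pi(\Phi')=\Phi$ by (a). The sum and the difference of two distinct elements of $F_\beta$ project to $2\beta$ and $0$, so neither is a root. The elements of $F_\beta$ are therefore mutually orthogonal. Pairing (A) with $\alpha\in F_\beta$ gives $a_\alpha a_{-\alpha}=|\beta|^2/2$, whence
$$\beta^\vee=\frac{2\beta}{|\beta|^2}=\sum_{\alpha\in F_\beta}\alpha. \tag{C}$$
Applying $\pi$, we see that $F_\beta$ has one element if $\beta$ is long and $r$ elements if $\beta$ is short.

Let $\Delta,\Delta'$ be the sets of simple roots. As $\pi$ sends positive roots to positive roots, $F_\beta\subset\Delta'$ for each $\beta\in\Delta$. By (C), these fibers span a space containing $E$, and hence containing $\theta$. Every simple root occurs in $\theta$, so the fibers exhaust $\Delta'$.

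Let $\beta,\delta\in\Delta$ be distinct and let $\alpha\in F_\beta$. By (C),
$$\sum_{\alpha'\in F_\delta}(\alpha,\alpha')=(\beta,\delta^\vee).$$
So $\alpha$ has exactly $-(\beta,\delta^\vee)$ neighbors in $F_\delta$. The diagram of $\Phi'$ is thus obtained from that of $\Phi$ by replacing the chain of short simple roots with $r$ copies, each joined by a single bond to the adjacent long root. This turns $B_n,C_n,F_4,G_2$ into $D_{n+1},A_{2n-1},E_6,D_4$.

Finally, rescale the pairs $e_{\pm\alpha}$ so that $a_\alpha=1$ for $\alpha\in\Delta'$. Then $a_{-\alpha}=|\beta|^2/2$ is constant on each $F_\beta$ with $\beta\in\Delta$. So $\mathfrak g$ is generated by the sums $\sum_{F_\beta}e_\alpha$ and $\sum_{F_\beta}e_{-\alpha}$ for $\beta\in\Delta$. It is therefore the fixed algebra of the automorphism that permutes the $r$ chains cyclically. We get lines (2), (3), (4), (9).

**Case 3: $E\ne E'$ and $\Phi'$ is not simply laced.** Since $\Phi$ has rank at least two, $\Phi'$ is not $G_2$. By (c), $E$ is spanned by long roots of $\Phi'$. This excludes type $C_m$, where a long root outside $E$ would be orthogonal to $E$, contrary to (b). So $\Phi'$ is $B_m$, or $F_4$ with $m=4$. In either case the long roots are the $\pm\varepsilon_i\pm\varepsilon_j$ for an orthonormal basis $\varepsilon_1,\dots,\varepsilon_m$, and each $\varepsilon_i$ is a root.

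Let $z=1-\pi$ and $c=2-2/r\geq 1$. By (a) and (b),
$$|z(\varepsilon_i+\varepsilon_j)|^2\in\{0,c\}\quad(i\neq j),\qquad |z\varepsilon_j|^2<1. \tag{D}$$
If one $z\varepsilon_i$ were zero, (D) would force all of them to be zero, and then $E=E'$. So no coordinate vanishes identically on $E^\perp$.

The space $E^\perp$ is defined by equations saying that two coordinates are equal or opposite. After sign changes it therefore has a basis of vectors $\sum_{i\in I}\varepsilon_i$, where $I$ runs over the blocks of a partition of $\{1,\dots,m\}$. By (b), no block is a singleton.

For two indices in a block of size $k$ we have $|z(\varepsilon_i+\varepsilon_j)|^2=4/k$. So every block has size $4/c$. Two indices in different blocks would then give $|z(\varepsilon_i+\varepsilon_j)|^2=c/2$, contrary to (D). Hence there is one block, and
$$E=(\varepsilon_1+\dots+\varepsilon_m)^\perp,\qquad (r,m)=(3,3)\ \text{or}\ (2,4).$$
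In $F_4$ the vector $\frac12\sum\varepsilon_i$ is a root, so (b) excludes that type.

By (a), $\Phi$ contains the system in (B). It equals that system, because an irreducible system with these values of $r$ and the rank has $12$ or $18$ roots respectively. So $\mathfrak g$ has the same roots, and the same weights $0,\pm\pi\varepsilon_i$ on $\mathbb C^{2m+1}$, as the algebra in line (1) or (10). Equivalent complex orthogonal representations are conjugate under the orthogonal group, so the pair is (1) or (10).

**Every line occurs.** Take a pair from the table and suppose that $V$ meets $O_{\min}$. Let $T\subset G'$ be the torus with Lie algebra $\mathfrak t$. By Borel's fixed point theorem, $T$ fixes a point of $\mathbb P(V)\cap\mathbb P(O_{\min})$. The stabilizer of that point is parabolic, so it contains a maximal torus of $G'$ containing $T$. By the first part of $(*)$, that torus is $T'$. The point is therefore $[e_\alpha]$ for a long root $\alpha$.

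Put $\beta=\pi\alpha\in\Phi$. Since $e_\alpha\in V$, we have $a_{-\alpha}=(x_{-\beta},e_\alpha)=0$. Then (A) puts $\beta$ in the span of $F_\beta\setminus\{\alpha\}$, contrary to $(*)$. Thus $V\cap O_{\min}=\emptyset$, and the pair is shared by Lemma 2. The modules $V$ were identified in §2. ∎

*Proof of Theorem 3.* Put $U=R[1]$. The kernel of the bracket on $U$ is zero by $(\dagger)$.

Suppose that $\mathfrak g$ is simple and $\dim U=2n>0$. The Poisson algebra $S(U)$ has no nonzero proper Poisson ideal, so it embeds in $R$. Then $S^2U\simeq\mathfrak{sp}(2n)$ is an ideal of the simple algebra $\mathfrak g'$, and so equals $\mathfrak g'$. No $\mathfrak g'$ in Table 1 is symplectic, so $\mathfrak g=S^2U$.

Consequently $\nu$ factors through the equivariant map $M\to U^*$. This map is therefore a covering of the orbit $U^*\setminus\{0\}$, which is simply connected. Hence $M=U^*\setminus\{0\}$ and $R=S(U)$. Conversely, for this $M$ the linear functions have degree one by Theorem 1(ii). ∎

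## 4. An application to coadjoint orbits of semidirect sums

Lemma 1 makes no reference to nilpotent orbits. It also yields the transitivity theorem [1, Theorem 7], on which the original proof of Theorem 1 was based.

**Theorem 5.** *Let $\mathfrak s=\mathfrak r\ltimes\mathfrak u$ be a finite-dimensional real or complex Lie algebra, with $\mathfrak r$ semisimple, $\mathfrak u$ abelian, and $\mathfrak u^{\mathfrak r}=0$. For $\gamma\in\mathfrak s^*$, the equality $\mathfrak s\cdot\gamma=\mathfrak r\cdot\gamma$ holds exactly when $\gamma$ vanishes on $\mathfrak u$.*

*Proof.* If $\gamma$ vanishes on the ideal $\mathfrak u$, then $\mathfrak u\cdot\gamma=0$ and the equality holds.

For the converse we may complexify. Let $K$ be the simply connected group of $\mathfrak r$, and let $Z$ be the closure of the coadjoint orbit of $\gamma$ under the algebraic group $K\ltimes\mathfrak u$. Then $A=\mathbb C[Z]$ is a Poisson domain. The hypothesis says that $K\gamma$ is dense in $Z$, so the Casimir element of $\mathfrak r$ is a scalar in $A$.

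By Lemma 1, every irreducible $\mathfrak r$-submodule of the image of $\mathfrak u$ in $A$ is trivial. Since $\mathfrak u^{\mathfrak r}=0$, that image is zero. Evaluating at $\gamma\in Z$ gives $\gamma|_{\mathfrak u}=0$. ∎
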